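\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\hyp}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Hyperbolic punctured tori with prescribed holonomy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Mathews says that the holonomy representations of hyperbolic punctured tori, with boundary geodesic away from one corner, are exactly the representations into $PSL_2\R$ which are not virtually abelian. We give a short and elementary proof. A single construction realises all of these representations: once a generator has large trace, we take a hyperbolic annulus bordering its axis and glue one boundary circle to part of the other. A maximum principle excludes the virtually abelian representations.
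\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and results}

Developing a hyperbolic structure on an orientable surface $S$ produces a homomorphism from $\pi_1(S)$ to $PSL_2\R$, its holonomy. Which homomorphisms arise in this way depends on the singularities and boundary behaviour that are allowed. For the punctured torus, by which we mean the compact orientable surface of genus one with one boundary circle, Mathews found the following answer.

\begin{thm}[{Mathews \cite[theorem 1.1]{MathewsI}}]
\label{main}
For a punctured torus $S$ and a homomorphism $\rho: \pi_1(S) \To PSL_2\R$, these two conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ carries a hyperbolic cone-manifold structure with holonomy $\rho$, which has no interior cone points and whose boundary is geodesic apart from at most one corner point;
\item[(ii)] $\rho$ is not virtually abelian, that is, its image has no abelian subgroup of finite index.
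\end{enumerate}
\end{thm}

The purpose of this paper is to prove theorem \ref{main} simply. Write $g,h$ for the images of a standard basis of $\pi_1(S)$. Our main observation is that, when $g$ and $h$ do not commute, the inequality
\[
    \Tr^2 g > \max \{ 4, \; 2 \Tr[g,h] \}
\]
is enough to build the structure from an annulus in $\hyp^2/\langle g \rangle$. Dehn twists leave the right side unchanged and, unless $\rho$ is virtually abelian, can make the left side as large as we please. So there is no need to distinguish discrete from indiscrete representations, or reducible from irreducible ones, or to know what type of isometry $[g,h]$ is.

The earlier work closest to ours, and what we take from it, is as follows.
\begin{itemize}
\item
\textbf{The original proof.} Mathews shows that every structure as in (i) can be cut open into a geodesic pentagon, and then looks for a suitable pentagon in five cases according to the value of $\Tr[g,h]$. The case $\Tr[g,h]>2$ uses an algorithm on seven regions of the character variety, a theorem of Gilman and Maskit \cite{GM}, and three separate constructions. We need none of these steps, but we keep several of his ideas. Our gluing has the same combinatorics as his pentagon. Changing basis to increase traces is the strategy of \cite[section 5.6.2]{MathewsI}. Two of the constructions in \cite[section 5.6.3]{MathewsI} place sides along the axis of a generator and a translate which crosses it, and these are the nearest antecedents of our annulus. We know of no other earlier proof of the whole theorem.

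\item
\textbf{Traces under Dehn twists.} Gallo, Kapovich and Marden \cite{GKM} use Dehn twists to make generators loxodromic before constructing complex projective structures. Goldman \cite{Goldman} describes the action of the mapping class group on real characters of the punctured torus. Biswas, Gupta, Mj and Whang \cite[theorem C]{BGMW} classify bounded mapping class group orbits of $SL_2\C$-characters. Our lemma \ref{large} is essentially a special case of their classification; we prove it directly.

\item
\textbf{Closed surfaces; other boundary conditions.} Theorem \ref{main} supplies the handles in constructions of branched hyperbolic surfaces by Mathews \cite{MathewsII} and Faraco \cite{Faraco}. In their recent work on surfaces with one branch point, Deroin and Tholozan \cite[section 6]{DT} realise a large class of punctured torus representations with boundary of constant curvature and controlled length. That is a different boundary condition from the one considered here.
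\end{itemize}

Apart from textbook facts about surfaces and hyperbolic geometry, the proof is self-contained. Mathews also obtains finer information about the position of the corner, for use in higher genus; this is not part of theorem \ref{main} and we do not reprove it.

\subsection{Structure of this paper}

Section \ref{sec:prelim} fixes conventions. In section \ref{sec:geometry} we prove that (i) implies (ii), by convexity. In section \ref{sec:traces} we find a generator of large trace, and in section \ref{sec:construction} we use it to construct the surface, proving that (ii) implies (i). Section \ref{sec:angles} records which corner angles occur.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Cone-manifolds and holonomy}

We call a structure as in theorem \ref{main}(i) a \emph{one-corner structure}. Thus $S$ is locally isometric to a hyperbolic disc at interior points and to a half-disc at boundary points, except at one boundary point, where the model is a sector of some angle $\theta>0$. We allow $\theta=\pi$, meaning that there is no corner, and we allow $\theta \geq 2\pi$.

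Such a structure has a developing map $\D: \tilde S \To \hyp^2$ and a holonomy $\rho$, related by $\D(\gamma x) = \rho(\gamma) \D(x)$ for $\gamma \in \pi_1(S)$. Composing $\D$ with an isometry conjugates $\rho$, so we may conjugate freely. As in \cite{MathewsI}, the orientation which the structure induces on $S$ is not prescribed.

\subsection{Changes of basis}
\label{sec:bases}

A pair $(G,H)$ in $\pi_1(S)$ is a \emph{standard basis} if it is represented by simple loops which meet only at an interior basepoint, and cross there. Then $S$ is a regular neighbourhood of the union of the loops. Hence $G,H$ freely generate $\pi_1(S)$, and any two punctured tori with standard bases are related by a homeomorphism matching the bases. If $(G,H)$ is standard, so is the result of the \emph{move}
\[
    (G,H) \longmapsto (HG^n, G), \qquad n \in \Z,
\]
which is a power of a Dehn twist along $G$ followed by an exchange of the two loops.

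Given $\rho$, we write $g,h \in SL_2\R$ for lifts of $\rho(G),\rho(H)$. Neither $|\Tr g|$ nor
\[
    \kappa = \Tr[g,h] = \Tr (ghg^{-1}h^{-1})
\]
depends on the choice of lifts. Since $[hg^n,g] = [g,h]^{-1}$, moves preserve $\kappa$.

\subsection{Hyperbolic isometries}

For matrices in $SL_2\C$ of the form
\begin{equation}
\label{normal}
    g = \begin{bmatrix} \lambda & 0 \\ 0 & \lambda^{-1} \end{bmatrix}, \qquad
    h = \begin{bmatrix} a & b \\ c & d \end{bmatrix},
\end{equation}
multiplying out gives
\begin{equation}
\label{traces}
    \Tr hg^n = a\lambda^n + d\lambda^{-n}, \qquad
    \kappa = 2 - bc \, (\Tr^2 g - 4).
\end{equation}

We also recall that every abelian subgroup of $PSL_2\R$ lies in a one-parameter group of elliptic, parabolic or hyperbolic isometries \cite[section 2.3]{Katok}. In the hyperboloid model $\hyp^2 \subset \R^{2,1}$ it therefore fixes a nonzero vector, which is respectively timelike, null or spacelike.

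\section{The Geometry of Punctured Tori}
\label{sec:geometry}

We combine two standard devices: the maximum principle, and the injectivity of the developing map of a surface with convex boundary.

\begin{prop}
\label{necessity}
The holonomy of a one-corner structure on $S$ is not virtually abelian.
\end{prop}

\begin{proof}
Suppose that $\Gamma = \rho(\pi_1(S))$ is virtually abelian. We first show that $\theta<\pi$. A subgroup of finite index in $\Gamma$ fixes a nonzero $v \in \R^{2,1}$, so $W = \Gamma v \cup \Gamma(-v)$ is a finite $\Gamma$-invariant set. The continuous function
\[
    F(x) = \max_{w \in W} \, \langle \D(x), w \rangle
\]
on $\tilde S$ descends to the compact surface $S$. So it has a maximum, say $F(x_0) = \langle \D(x_0), w_0 \rangle$ with $w_0 \in W$. This maximum is positive, since the image of $\D$ contains an open subset of $\hyp^2$ and so does not lie in $v^\perp$.

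If $\theta \geq \pi$, then every point of $\tilde S$ has two short radii making an angle of $\pi$. So there is a path $x(s)$, $|s|<\epsilon$, with $x(0)=x_0$, which develops to a unit speed geodesic. Unit speed geodesics $y(s)$ of the hyperboloid satisfy $y''=y$, so $u(s) = \langle \D(x(s)), w_0 \rangle$ has $u''(0) = u(0) > 0$. This is impossible, as $u(s) \leq F(x(s)) \leq u(0)$. Hence $\theta<\pi$.

Every point of $\tilde S$ now has a neighbourhood which $\D$ maps isometrically onto a convex subset of $\hyp^2$. As $\tilde S$ is a complete, locally compact length space, any two distinct points are joined by a shortest path (the Hopf--Rinow theorem \cite[I.3.7]{BH}). By local convexity this path develops to a geodesic of positive length in $\hyp^2$, whose endpoints are distinct. So $\D$ is injective, and hence so is $\rho$. But a free group of rank two is not virtually abelian.
\end{proof}

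\section{Representations and traces}
\label{sec:traces}

\begin{lem}
\label{large}
If $\rho$ is not virtually abelian, then $|\Tr g|$ is unbounded on the set of bases obtained from a given standard basis by sequences of moves.
\end{lem}

\begin{proof}
Suppose it is bounded. For each basis in this set, the sequence $\Tr hg^n$, $n \in \Z$, is then bounded. Also $g$ and $h$ do not commute, so $g \neq \pm I$. After each conjugation below, $a,b,c,d$ denote the entries of $h$.

If $g$ is hyperbolic, conjugate to the form \eqref{normal} with $|\lambda|>1$. By \eqref{traces}, $a=d=0$. Then $hgh^{-1}=g^{-1}$ and $h^2=-I$, so the image of $\rho$ is dihedral, hence virtually abelian, a contradiction. Thus $g$ is never hyperbolic. The move with $n=0$ shows that $h$ is never hyperbolic either.

If $g$ is parabolic, conjugate it to $z \mapsto z+s$ with $s \neq 0$. Then $|\Tr hg^n| = |a+d+ncs|$, so $c=0$. As $h$ is not hyperbolic, $a=d=\pm1$, and $h$ commutes with $g$, a contradiction.

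So $g$ is elliptic for every basis in the set. Pass to the disc model centred at its fixed point, and choose the lift with $\Tr g \geq 0$. We obtain \eqref{normal} with $\lambda = e^{i\phi}$, $0<|\phi| \leq \pi/2$, $d=\bar a$ and $c = \bar b \neq 0$. By \eqref{traces}, $\kappa-2 = 4|b|^2 \sin^2\phi > 0$, and so
\[
    |a| = \sqrt{1+|b|^2} \geq K, \qquad \text{where } K = \sqrt{1 + (\kappa-2)/4} > 1.
\]
Choose $n$ with $|\arg a + n\phi| < |\phi|$. Then
\[
    \Tr hg^n = 2|a| \cos(\arg a + n\phi) > 2K\cos\phi = K \, |\Tr g|.
\]
The constant $K$ is the same for all our bases. So one such move makes $|\Tr g|$ positive, and further moves make it grow geometrically, a contradiction.
\end{proof}

\section{The Construction of Punctured Tori}
\label{sec:construction}

\subsection{Statement}

\begin{prop}
\label{construction}
Let $(G,H)$ be a standard basis such that $g,h$ do not commute and $\Tr^2 g > \max\{4, 2\kappa\}$. Then $\rho$ is the holonomy of a one-corner structure on $S$.
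\end{prop}

If $\rho$ is not virtually abelian then lemma \ref{large} provides such a basis, since moves preserve $\kappa$. So theorem \ref{main} follows from propositions \ref{necessity} and \ref{construction}. The next two subsections prove the latter.

\subsection{The annulus}

Work in the upper half plane, and conjugate to the form \eqref{normal} with real entries and $\lambda>1$. Then $gz = \lambda^2 z$, and the axis $L$ of $g$ is the positive imaginary axis. Since $g,h$ do not commute, $(b,c) \neq (0,0)$. By \eqref{traces} and our hypothesis,
\[
    a^2d^2 - b^2c^2 = 1+2bc = \frac{\Tr^2 g - 2\kappa}{\Tr^2 g - 4} > 0.
\]
In particular $a,d \neq 0$. For $t>0$ we have
\[
    |h(it)|^2 = \frac{a^2t^2+b^2}{c^2t^2+d^2}, \qquad
    \frac{|h(it)|^2}{t^2} = \frac{a^2+b^2t^{-2}}{c^2t^2+d^2}, \qquad
    \re h(it) = \frac{act^2+bd}{c^2t^2+d^2}.
\]
The first function is strictly increasing, because $a^2d^2-b^2c^2>0$. The second is strictly decreasing, because $(b,c) \neq (0,0)$. Comparing their values at $t$ and $\lambda^2 t$ gives, for every $p = it \in L$,
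\begin{equation}
\label{order}
    |hp| < |hgp| < \lambda^2 |hp| = |ghp|.
\end{equation}
The third function has at most one zero, so we may fix $p$ such that $h[p,gp]$ misses $L$. Here $[p,gp]$ denotes the geodesic segment. Each side of $L$ is convex and $g$-invariant, so the two segments
\[
    e = [hp, hgp] = h[p,gp], \qquad f = [hgp, ghp],
\]
and the whole broken line $C = \bigcup_{n \in \Z} g^n(e \cup f)$, lie strictly on one side of $L$.

The semicircles $|z|=r$ are geodesics, so $|z|$ is strictly monotone along any geodesic segment whose endpoints have different moduli. By \eqref{order}, $|z|$ therefore increases strictly from $0$ to $\infty$ along $C$. Thus $C$ meets each of these semicircles exactly once.

Let $\Omega$ be the union of the closed arcs of these semicircles running from $L$ to $C$: see figure \ref{fig}. Using as coordinates $\log|z|$ and the proportion of the arc travelled, we identify $\Omega$ with $\R \times [0,1]$, and $g$ acts by a translation. So $A = \Omega/\langle g \rangle$ is a compact hyperbolic annulus. One boundary circle is the closed geodesic formed by $[p,gp]$. The other consists of the two edges $e$ and $f$.

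\begin{figure}[tbh]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[black!8] (-0.5,0) -- (7.5,0) -- (7.5,1.86) -- (6,1.4) -- (4.6,2.2) -- (2,1.4) -- (0.6,2.2) -- (-0.5,1.86) -- cycle;
\draw (-0.5,0) -- (7.5,0) node[right] {$L$};
\draw (-0.5,1.86) -- (0.6,2.2) -- (2,1.4) -- (4.6,2.2) -- (6,1.4) -- (7.5,1.86) node[right] {$C$};
\draw[very thick] (1,0) -- (5,0);
\draw[very thick,->] (1,0) -- (4,0);
\draw[very thick] (2,1.4) -- (4.6,2.2);
\draw[very thick,->] (2,1.4) -- (3.95,2.0);
\draw[dashed] (3,0) node[below] {$m$} -- (3.3,1.8);
\node at (3.15,2.05) {$hm$};
\fill (1,0) circle (1.6pt) node[below] {$p$};
\fill (5,0) circle (1.6pt) node[below] {$gp$};
\fill (2,1.4) circle (1.6pt) node[below] {$hp$};
\fill (4.6,2.2) circle (1.6pt) node[above] {$hgp$};
\fill (6,1.4) circle (1.6pt) node[below] {$ghp$};
\node at (4.05,1.75) {$e$};
\node at (5.5,2.0) {$f$};
\node at (0.4,0.9) {$\Omega$};
\end{tikzpicture}
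\caption{The strip $\Omega$, drawn schematically with $\log|z|$ horizontal. The thick edges are glued by $h$, and $f$ becomes the boundary of the punctured torus.}
\label{fig}
\end{figure}

\subsection{The gluing}

Form $T$ from $A$ by identifying each $x \in [p,gp]$ with $hx \in e$. We check its geometry, topology and holonomy in turn.

\medskip
\noindent\textbf{Geometry.} Direct $L$ and $C$ by increasing $|z|$. Then $\Omega$ lies to the left of one and to the right of the other. The isometry $h$ preserves orientation, and by \eqref{order} it carries $[p,gp]$ to $e$ respecting these directions. So near an interior point of $e$, the regions $\Omega$ and $h\Omega$ are complementary half-discs. Hence the hyperbolic structure and the orientation extend across the open seam.

The three vertices $hp$, $p$, $hgp$ of $A$ become one point. The half-disc of $A$ at $p$ has one bounding radius glued to the sector at $hp$, along the start of $e$, and the other glued to the sector at $hgp$, along the end of $e$. The result is a single sector, bounded by the two ends of $f$. So $T$ is a compact oriented hyperbolic surface without interior cone points, and its boundary is the geodesic loop $f$, with at most one corner.

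\medskip
\noindent\textbf{Topology.} Three vertices have become one and two edges have become one, so $\chi(T) = \chi(A) - 2 + 1 = -1$. As $T$ is connected and orientable with one boundary circle, it is a punctured torus.

\medskip
\noindent\textbf{Holonomy.} Let $m$ be an interior point of $[p,gp]$. In the coordinates $\R \times [0,1]$, join $m$ to $hm$ by a straight segment, and let $o$ be its intersection with the line $\R \times \{\frac12\}$. The line and the segment project to simple loops $G'$ and $H'$ in $T$ which meet only at the image of $o$, and cross there. They form a standard basis. Develop $T$ starting from the inclusion $\Omega \subset \hyp^2$ near $o$. The loop $G'$, directed from $o$ to $go$, has holonomy $g$. The loop $H'$, directed from $o$ towards $hm$, crosses $e$ from $\Omega$ into $h\Omega$ and continues there to $ho$, so it has holonomy $h$.

\medskip
Pull back the structure on $T$ by a homeomorphism $S \To T$ taking $(G,H)$ to $(G',H')$. We obtain a one-corner structure on $S$ with holonomy $\rho$. This proves proposition \ref{construction}, and with it theorem \ref{main}. \qed

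\section{The range of corner angles}
\label{sec:angles}

Mathews notes that the corner angles of one-corner structures fill the interval $(0,3\pi)$. This too can be seen directly. By the Gauss--Bonnet formula, a one-corner structure has area $3\pi-\theta$, so $\theta<3\pi$. Conversely, for any $\theta \in (0,3\pi)$ there is a regular hyperbolic pentagon with all angles $\theta/5$. Glue its first side to its third and its second side to its fourth, so that the result is orientable. All five vertices are identified, and we obtain a one-corner structure with angle $\theta$.

\end{document}
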